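\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\diag}{diag}

\title{Super-connections, heat kernels and the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
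We prove that the exponential of the curvature of a super-connection represents
the Chern character of the index as soon as the operator has a heat kernel in
the domain of the trace. The operator need not be self-adjoint, have a smooth
functional calculus, or have a covariant derivative. The equality holds for
forms, with an explicit transgression. For operators that do have a functional
calculus, a spectral cut-off removes the finite summability hypothesis from
Nistor's theorem and gives all of its lower order terms. An example shows that
convergence of the heat form alone does not imply the index formula.
\end{abstract}

\tableofcontents

\section{Introduction}

We return to the question, studied by Nistor in \cite{N}, of how generally
Quillen's super-connections \cite{Q1} compute the index. The data are a
superalgebra $\Omega$ of ``trace class forms'', a connection $\nabla$, a closed
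supertrace $\tau$, and an odd operator $D$, usually unbounded. The index of $D$
is the formal difference of the idempotents
\begin{equation}\label{eq:p}
p=\begin{pmatrix} w^2& w(1-w^2)/D\\ Dw&1-w^2\end{pmatrix},
\qquad
e_-=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\end{equation}
where $w$ is a heat operator of $D^2$ or an average of such operators
\cite{CM}. One wants to compare its Chern character with the trace of
\[
e^{-t(D+s\nabla)^2}=\sum_{n\ge0}s^nH_n(t).
\]

For families over a compact manifold this was done by Bismut \cite{B}, by
reduction to the case of a spectral gap. Nistor's main theorem
\cite[Theorem 4.12]{N} needs no gap, but it makes three assumptions. First,
$f(D)\in\Omega$ for every smooth function $f$ of Gaussian decay. Second, the
cycle is \emph{finite summable}: forms built from such functions and from
arbitrary symbols in $D$ make sense. Third, $\tau$ is finite dimensional.
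The conclusion is that the trace of the heat form is a polynomial whose leading
coefficient is given by the index.

Gorokhovsky and Lott \cite{GL1} pointed out that these assumptions fail for
Dirac operators over \'etale groupoids. They proved the formula for those
operators by a homotopy of super-connections; see also \cite{GL2,LP}. All these
arguments use the derivative $\nabla D$. Over a manifold, and for resolvents in
a Schatten class, Quillen \cite{Q2} had shown how to avoid $\nabla D$ by means
of the Cayley transform; for recent work in degree one see \cite{ACLR}. The
large time limit studied in \cite{HL,BH} concerns the kernel of $D$, and its
comparison with the index does require spectral assumptions \cite{BHW}.

Our main result, Theorem \ref{thm:main}, makes none of Nistor's three
assumptions and does not use $\nabla D$. We ask only that $D$ have a heat
kernel. This is a distribution in $t\ge0$ whose values are multipliers of
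$\Omega$ and belong to $\Omega$ for $t>0$. Then every $H_n(t)$ has values in
$\Omega$, and
\[
\tau(H_{2m}(t))=(-t)^m\,\tau(\ch_m(D))+\tau(\nabla\eta_m(t))
\]
for every supertrace $\tau$, closed or not. Here $\ch_m(D)$ is the Chern
character form of (\ref{eq:p}) and $\eta_m$ is explicit. The odd terms are
obtained by suspension (Corollary \ref{cor:odd}).

The proof has two ingredients. We regard the heat kernel as the resolvent of
$D^2$ in a convolution algebra, where it always exists, and apply Quillen's
Cayley transform there. The heat form then becomes the character of a graph
projection, and one rotation of $3\times3$ matrices carries this projection to
(\ref{eq:p}).

In the other direction, Theorem \ref{thm:cut} assumes only a smooth functional
calculus near $0$. It computes in every degree the trace of the heat form with
a spectral cut-off, and the answer does not depend on the cut-off. For a finite
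summable cycle the cut-off can be removed. This gives Nistor's polynomial in
full:
\[
\tau\bigl(e^{-t(D+s\nabla)^2}\bigr)=
\sum_{n\ge0}\frac{(-is\sqrt t\,)^n}{\Gamma(1+n/2)}\,I_n(D),
\]
where the $I_n(D)$ are the characters of the even and odd indices of $D$
(Corollary \ref{cor:nistor}).

We end with two examples. The first is a families index formula in a
semifinite von Neumann algebra, for operators whose domains may vary. The
second is an invertible family on an open surface whose heat form is absolutely
integrable for every $t$, with an arbitrarily prescribed continuous function of
$t$ as its integral. So the cut-off in Theorem \ref{thm:cut} cannot be replaced
by an assumption of convergence.

Throughout, $s$ is a formal variable. For infinite dimensional cycles we make
no claim about the convergence of $\sum s^nH_n(t)$ in $\Omega$.

\section{Traces and the Cayley transform}

This section is algebraic. The grading automorphism of a superalgebra is
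written $a\mapsto\bar a$, and $[\,\cdot,\cdot\,]$ is the supercommutator. A
\emph{connection} on a unital superalgebra $\cA$ is an odd linear map $\nabla$,
together with an even element $\omega$, such that
\[
\nabla(ab)=(\nabla a)b+\bar a\nabla b,\qquad
\nabla^2a=\omega a-a\omega,\qquad \nabla\omega=0 .
\]
There is no $\ZZ$-grading, so the higher components of a super-connection may
be absorbed in $\nabla$. On matrices, the grading and the connection act entry
by entry. A linear map $\mu$ is \emph{even} if $\mu(\bar a)=\mu(a)$. For such a
map, vanishing on supercommutators means that $\mu(cb)=\mu(b\bar c)$.

We adjoin the connection to the algebra in the standard way (see \cite{P}). Let
$\cA[X]=\cA\oplus\cA X$, where $X$ is odd and
\[
Xa=\nabla a+\bar aX,\qquad X^2=\omega .
\]
This is the quotient of an Ore extension of $\cA$ by the central element
$X^2-\omega$. Put $\langle a+bX\rangle=b$. For $c\in\cA$ and $W=a+bX$ we have
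\begin{equation}\label{eq:bracket}
\langle cW\rangle=c\langle W\rangle,\quad
\langle Wc\rangle=\langle W\rangle\bar c,\quad
\langle XW-WX\rangle=\bar a-a+\nabla\langle W\rangle .
\end{equation}

\begin{definition}
A \emph{Cayley element} is an $r\in\cA$ with $r+\bar r=2r\bar r$. Equivalently,
$g=1-2r$ has inverse $\bar g$. We denote by $c_n(r)$ the even part of
$r(Xr)^n$.
\end{definition}

Clearly $c_n(\bar r)=(-1)^nc_n(r)$. There are two basic examples. The first is
$r=y(y-D)^{-1}$, with $D$ odd and $y$ a scalar. For the second, let
$e_-=\diag(0,\dots,0,1)$ and $\gamma=1-2e_-$, and let $p$ be an idempotent
matrix with $\bar p=\gamma p\gamma$. Then
\begin{equation}\label{eq:rp}
r(p)=(p-e_-)\gamma
\end{equation}
is a Cayley element, because $1-2r(p)=(1-2p)\gamma$.

The next lemma is the algebraic form of Quillen's observation in \cite{Q2}.

\begin{lemma}\label{lem:quillen}
Let $r$ be a Cayley element and $M=1-s\nabla r-s^2\bar r\omega r$. Then
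\[
\sum_{n\ge0}s^nc_n(r)=rM^{-1}\bar r .
\]
In particular $c_n(r)\in\cA$.
\end{lemma}

\begin{proof}
Let $W=\sum s^nr(Xr)^n=(1-srX)^{-1}r=r(1-sXr)^{-1}$. Multiplying
$W+\bar W-2W\bar W$ by $1-srX$ on the left and by $1+sX\bar r$ on the right
gives $r+\bar r-2r\bar r=0$. So the even part of $W$ is
\[
W\bar W=r(1-sXr)^{-1}(1+s\bar rX)^{-1}\bar r .
\]
Finally, $(1+s\bar rX)(1-sXr)=M$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $J\subset\cA$ be a graded ideal stable under $\nabla$, and put $J^0=\cA$.
Let $\mu$ be an even linear map on $J^{n+1}$ that vanishes on
$[\cA,J^{n+1}]+[J,J^n]$. Let $r\in J$ be a path of Cayley elements with
derivative $\dot r\in J$. Put
\[
b_j=(rX)^j\,\dot r\,(Xr)^{n-j},\qquad
\alpha_n=\sum_{j=0}^{n-1}(n-j)\langle b_j\rangle\in J^{n+1}.
\]
Then the derivative $\dot c_n$ of $c_n(r)$ satisfies
$\mu(\dot c_n)=\mu(\nabla\alpha_n)$.
\end{lemma}

\begin{proof}
The element $\dot c_n$ lies in $\cA$ and is the even part of $\sum_{j=0}^nb_j$.
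Hence $\mu(\dot c_n)=\sum_j\mu\langle b_jX\rangle$. For $j\ge1$ we move the
first factor $r$ of $b_jX$ to the end. By (\ref{eq:bracket}),
\[
\mu\langle b_jX\rangle=\mu\langle Xb_{j-1}\rangle
=\mu\langle b_{j-1}X\rangle+\mu(\nabla\langle b_{j-1}\rangle).
\]
So it suffices to prove that $\mu\langle b_0X\rangle=0$.

Since $(1-sXr)^{-1}X=M^{-1}(X+s\bar r\omega)$, the element
$h=\langle b_0X\rangle$ is the coefficient of $s^n$ in $\dot rM^{-1}$. The
relation $g\bar g=1$ gives
\[
\dot{\bar r}=-\bar g\,\dot r\,\bar g,\qquad
\nabla\bar r=-g(\nabla r)\bar g,\qquad g\bar r=-r,\qquad r\bar g=-\bar r .
\]
Therefore $\bar M=1+s\nabla\bar r-s^2r\omega\bar r=gM\bar g$, and so
$\bar h=-\bar gh\bar g$. It follows that
\[
\mu(h)=\mu(\bar h)=-\mu(\bar gh\bar g)=-\mu(h\bar gg)=-\mu(h).\qedhere
\]
\end{proof}

We now relate $c_n$ to cyclic cocycles. Let $\Omega$ be a graded ideal stable
under $\nabla$, and let $\tau$ be a closed even supertrace on it. Connes
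\cite{C} constructed a differential algebra $(\tilde\Omega,d)$ containing
$\Omega$, with a closed supertrace $\tilde\tau$; see \cite[Theorem 2.5]{N}. It
involves a symbol $X_c$ subject to
\[
da=\nabla a+X_ca+\bar aX_c,\qquad (aX_c)b=a(X_cb)=0,\qquad
(aX_c)(X_cb)=a\omega b,
\]
and one has $\tilde\tau(a+bX_c)=\tau(a)$.

\begin{lemma}\label{lem:connes}
For $a_0,\dots,a_n\in\Omega$,
\[
\tilde\tau(a_0\,da_1\cdots da_n)=\tau\langle a_0Xa_1X\cdots a_nX\rangle .
\]
In particular $\tau(c_n(r))=\tilde\tau(r(dr)^n)$ for a Cayley element
$r\in\Omega$.
\end{lemma}

\begin{proof}
Write $a_0\,da_1\cdots da_n=u_n+v_nX_c$ and $a_0X\cdots a_nX=u'_nX+v'_n$. Both
sequences $u_n$ and $u'_n$ satisfy
$u_n=u_{n-1}\nabla a_n+u_{n-2}\bar a_{n-1}\omega a_n$, with $u_{-1}=0$ and
$u_0=a_0$.
\end{proof}

\section{Analytic preliminaries}

From now on locally convex spaces are Hausdorff and complete, and products are
separately continuous. We fix a unital locally convex superalgebra $\fB$ with a
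continuous connection $\nabla$, and a graded ideal $\Omega$ stable under
$\nabla$. The ideal has its own topology, for which the inclusion, the grading,
$\nabla$ and the products with $\fB$ are (separately) continuous. A
\emph{supertrace} is a continuous even functional on $\Omega$ that vanishes on
$[\fB,\Omega]$.

Let $\cR(V)$ be the space of $V$-valued distributions on $\RR$ supported in
$[0,\infty)$. By the kernel theorem, a separately continuous multilinear map
$C_c^\infty(\RR)^k\to V$ extends uniquely to a continuous linear map on
$C_c^\infty(\RR^k)$. Thus $\cR(\fB)$ is an algebra under convolution and
$\cR(\Omega)$ is an ideal in it. We identify $a\in\fB$ with $a\delta$. The
connection acts on the values of a distribution. The element
\[
z=\delta'
\]
is central and invertible, with $z^{-m-1}=t_+^m/m!$. We adjoin to $\cR(\fB)$ an
even central element $y$ with $y^2=-z$ and $\nabla y=0$.

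Let $\cK\subset\cR(\fB)$ consist of the distributions whose restriction to
$(0,\infty)$ is an $\Omega$-valued distribution. It contains $\fB$, $z$ and
$\cR(\Omega)$, but in general not $z^{-1}$.

\begin{lemma}\label{lem:K}
Let $\tau$ be a supertrace.

(i) If $F\in\cR(\fB)$ and $G\in\cR(\Omega)$, then $\tau([F,G])=0$ on $\RR$.

(ii) $\cK$ is a subalgebra. If $F,G\in\cK$, then $\tau([F,G])=0$ on
$(0,\infty)$.

(iii) If the products are jointly continuous, the elements of $\cK$ that are
smooth $\Omega$-valued functions on $(0,\infty)$ form a subalgebra.
\end{lemma}

\begin{proof}
The distribution $\tau([F(t_1),G(t_2)])$ vanishes on products of test
functions, which gives (i). Let $F,G\in\cK$ and $\epsilon>0$. A cut-off gives
$F=F_0+F_1$ and $G=G_0+G_1$, with $F_0,G_0$ supported in $[0,\epsilon]$ and
$F_1,G_1\in\cR(\Omega)$. On $(2\epsilon,\infty)$ we have $FG=F_1G+F_0G_1$ and
$[F,G]=[F_1,G]+[F_0,G_1]$. This proves (ii). In (iii) the functions $F_1,G_1$
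are smooth, and hence so are their convolutions with distributions.
\end{proof}

As in \cite{N}, an operator is given by a morphism from an algebra of
functions. We use only the functions obtained by integrating the heat kernel.
For $\varphi\in C_c^\infty[0,\infty)$ put
$\hat\varphi(\lambda)=\int_0^\infty\varphi(t)e^{-t\lambda}dt$, and let
\[
\cH=\{\hat\varphi(x^2)+x\hat\psi(x^2):\ \varphi,\psi\in C_c^\infty[0,\infty)\},
\]
with the topology of $C_c^\infty[0,\infty)^2$ and the grading
$\bar f(x)=f(-x)$. This is an algebra, since $\hat\varphi\hat\psi$ and
$\lambda\hat\varphi\hat\psi$ are the transforms of $\varphi*\psi$ and
$(\varphi*\psi)'$. Taking $\varphi,\psi\in C_c^\infty(0,\infty)$ gives an ideal
$\cH_0$, with the topology of $C_c^\infty(0,\infty)^2$.

\begin{definition}\label{def:theta}
An \emph{operator with heat kernel in $\Omega$} is a continuous graded morphism
$\cH\to\fB$, written $f\mapsto f(D)$, that maps $\cH_0$ continuously into
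$\Omega$.
\end{definition}

This is a graded version of a distribution semigroup \cite{L}, possibly
degenerate. For example, suppose that $D\in\fB$ is odd and that the heat
equation is solved by a continuous semigroup $e^{-tD^2}\in\fB$ commuting with
$D$. If the semigroup is a continuous $\Omega$-valued function for $t>0$, then
integration gives such a morphism. The hypotheses of
\cite[Proposition 4.4]{N} also give one, because the elements of $\cH$ are
symbols and those of $\cH_0$ have Gaussian decay.

\paragraph{Remark.}
It would be enough to assume that $\tau$ vanishes on $[\Omega,\Omega]$. Indeed,
it then vanishes on $[\fB,\Omega^2]$. Since $\cH_0^2$ is dense in $\cH_0$, we
may replace $\Omega$ by the closure of $\Omega^2$.

\medskip
Define $K,L\in\cK$ by $K(\varphi)=\hat\varphi(D^2)$ and
$L(\varphi)=(x\hat\varphi(x^2))(D)$. They stand for $e^{-tD^2}$ and
$De^{-tD^2}$. They are images of $\cH$-valued distributions, and evaluations at
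real points separate the elements of $\cH\oplus\CC$. Therefore:
\begin{quote}
$(*)$ A polynomial identity between $y$, $K$, $L$ and elements $f(D)$,
$f\in\cH$, holds in $\cR(\fB)[y]$ if it holds whenever $D$ is replaced by a real
number $x$.
\end{quote}
For a real number $x$ we have $K=(z+x^2)^{-1}$ and $L=xK$. In that case
\[
R=-(yK+L)
\]
equals $(y-x)^{-1}$. By $(*)$, $yR$ is always a Cayley element.

\begin{definition}
The \emph{heat form} is $e^{-t(D+s\nabla)^2}=\sum s^nH_n(t)$, where
\begin{equation}\label{eq:H}
H_n=-y^{-n-2}c_n(yR).
\end{equation}
Equivalently, $-yH_n$ is the even part of $R(XR)^n$.
\end{definition}

For $G=a_0\otimes\dots\otimes a_n$ we write
$G(D;X)=a_0(D)Xa_1(D)\cdots Xa_n(D)$. The kernel theorem extends this to the
completed tensor powers of $\cH$. These are spaces of functions on
$\RR^{n+1}$, since the Laplace transform is injective. We denote by $f^{[n]}$
the $n$-th divided difference of a function $f$, and we put
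$f_t(x)=e^{-tx^2}$.

\begin{proposition}\label{prop:H}
(i) $H_n\in\cK$.

(ii) If $D\in\fB$, $K=(z+D^2)^{-1}$ and $L=DK$, then the heat form is the usual
Duhamel series
\[
(z+D^2+s\nabla D+s^2\omega)^{-1}
=\sum_{k\ge0}(-1)^kK\bigl((s\nabla D+s^2\omega)K\bigr)^k .
\]

(iii) In general $H_n(t)=f_t^{[n]}(D;X)$ as distributions in $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:quillen},
$\sum s^nH_n=-R(1-s\nabla R-s^2\bar R\omega R)^{-1}\bar R$, so $H_n\in\cK[y]$.
The substitution $y\mapsto-y$ sends $yR$ to $y\bar R$, and hence fixes
(\ref{eq:H}). This proves (i).

In (ii) we have $\sum s^nR(XR)^n=(y-D-sX)^{-1}$. Its even part is
$-y(z+(D+sX)^2)^{-1}$, and $(D+sX)^2=D^2+s\nabla D+s^2\omega$.

For (iii), we have $R(XR)^n=G(D;X)$ with $G=\prod_j(y-x_j)^{-1}$. This $G$ is
the $n$-th divided difference of $(y-x)^{-1}$, that is, of the distribution
equal to $-yf_t(x)-xf_t(x)$ on $t\ge0$. The first summand gives the even part
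of $G(D;X)$ and the second gives the odd part.
\end{proof}

\section{The character of the index}

We identify $\Omega\rtimes\ZZ_2$ with the algebra of matrices
$a\in M_2(\Omega)$ such that $\bar a=\gamma a\gamma$. The generator $v$ of
$\ZZ_2$ corresponds to $\gamma=\diag(1,-1)$. An element of $\Omega$ with even
part $a_0$ and odd part $a_1$ corresponds to
$\left(\begin{smallmatrix}a_0&a_1\\a_1&a_0\end{smallmatrix}\right)$.

Let $w_1,w_2\in\cH_0$ be even, with $w_1(0)w_2(0)=1$, and let
$q=(1-w_1w_2)/x$. Then $q\in\cH$: if $w_1w_2=\hat\varphi(x^2)$, then
$q=x\hat\psi(x^2)$ with $\psi(t)=\int_t^\infty\varphi$. The matrix
\[
p=\begin{pmatrix}w_1\\ x\end{pmatrix}\begin{pmatrix}w_2& q\end{pmatrix}
\]
is idempotent, and $p-e_-$ has its entries in $\cH_0$. For $w_1=w_2=w$ this is
(\ref{eq:p}).

\begin{definition}
The \emph{index} of $D$ and its \emph{character forms} are
\[
\Ind(D)=[p(D)]-[e_-]\in K_0(\Omega\rtimes\ZZ_2),\qquad
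\ch_m(D)=\frac{\tr c_{2m}\bigl(r(p(D))\bigr)}{2\,m!}\in\Omega .
\]
\end{definition}

Two choices $(w_1,w_2)$ and $(w_1',w_2')$ are joined by the path of idempotents
\begin{equation}\label{eq:rot}
\begin{pmatrix}w_1\cos\phi\\ w_1'\sin\phi\\ x\end{pmatrix}
\begin{pmatrix}w_2\cos\phi& w_2'\sin\phi& q\cos^2\phi+q'\sin^2\phi\end{pmatrix}.
\end{equation}
The same formulas apply to arbitrary functions of Gaussian decay when $D$ has
the functional calculus assumed in \cite{N}. If $w_1w_2=e^{-x^2}$ and
$x^2w_2^2=e^{-x^2}(1-e^{-x^2})$, then $1-\gamma p\gamma$ is the graph
projection used there. So the two definitions of the index agree.

For a closed supertrace $\tau$, consider the functional
\[
\psi^\tau(a_0,\dots,a_{2m})=
\tfrac12\,\tilde\tau\tr\bigl(a_0\gamma\,d(a_1\gamma)\cdots d(a_{2m}\gamma)\bigr)
\]
on $\Omega\rtimes\ZZ_2$. Moving the matrices $\gamma$ to the right, one finds
that this is the cyclic cocycle $\psi^\tau$ of \cite[Section 2]{N}. It is
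normalized as in the last example of that paper, so that
$\psi^\tau(av)=\tau(a)$ for $m=0$. By Lemma \ref{lem:connes}, the
Connes--Karoubi character of the index in degree $2m$ is
\begin{equation}\label{eq:pairing}
\psi^\tau_*(\Ind(D))=\frac1{m!}\,\psi^\tau(p-e_-,\dots,p-e_-)=\tau(\ch_m(D)).
\end{equation}

\paragraph{Hypotheses.} The main theorem uses only the following data:
\begin{enumerate}
\item a superalgebra $\fB$ with a connection $\nabla$ and an ideal $\Omega$, as
in Section 3;
\item an operator $D$ with heat kernel in $\Omega$ (Definition
\ref{def:theta}).
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $m\ge0$ there is an $\Omega$-valued distribution $\eta_m$ on
$(0,\infty)$, given by (\ref{eq:eta}) below, such that for every supertrace
$\tau$
\begin{equation}\label{eq:main}
\tau(H_{2m}(t))=(-t)^m\,\tau(\ch_m(D))+\tau(\nabla\eta_m(t))
\end{equation}
as distributions on $t>0$. In particular, if $\tau$ is closed, then
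\[
\tau(H_{2m}(t))=(-t)^m\,\psi^\tau_*(\Ind(D)).
\]
If the products are jointly continuous and $K,L$ are smooth $\Omega$-valued
functions for $t>0$, then so are $H_{2m}$ and $\eta_m$, and (\ref{eq:main})
holds at every $t>0$.
\end{theorem}

\begin{proof}
Put $n=2m$, $\cA=M_3(\cK[y])$ and
\[
J_k=M_3\bigl(y^k\cK[y]+\cR(\Omega)[y]\bigr).
\]
These are graded ideals of $\cA$, stable under $\nabla$, and
$J_kJ_l\subset J_{k+l}$.

\emph{The trace.} For $F\in J_{n+1}$ write $y^{-n-2}\tr F=F'+yF''$ with
$F',F''\in\cR(\fB)$. If $F$ has entries in $\cR(\Omega)[y]$, then
$F'\in\cR(\Omega)$. If $F=y^{n+1}(A+yB)$ with $A,B\in M_3(\cK)$, then
$F'=\tr B$, and the factor $z^{-1}$ occurs only in $F''$. Thus $F'\in\cK$ in all
cases, and
\[
\Lambda(F)=-\tfrac12F'|_{(0,\infty)}
\]
is an $\Omega$-valued distribution. The map $\Lambda$ commutes with $\nabla$ and
with the grading.

We claim that $\tau\Lambda$ vanishes on $[J_k,J_l]$ when $k+l=n+1$. The matrix
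trace of a supercommutator is a sum of supercommutators of entries. Suppose
first that one factor has entries in $\cR(\Omega)[y]$. By Lemma
\ref{lem:K}(i), $\tau$ annihilates this sum on all of $\RR$, and hence also its
product with $y^{-n-2}$. Suppose next that the factors have entries in
$y^k\cK[y]$ and $y^l\cK[y]$. Then the supercommutator is $y^{n+1}(A+yB)$, where
$\tr B$ is a sum of supercommutators in $\cK$, and Lemma \ref{lem:K}(ii)
applies. This proves the claim.

\emph{The path.} In (\ref{eq:rot}) we replace the first pair of functions by
$(y,-yK)$. Put $q_\phi=L\cos^2\phi+q\sin^2\phi$ and
\[
p_\phi=\begin{pmatrix}y\cos\phi\\ w_1\sin\phi\\ x\end{pmatrix}
\begin{pmatrix}-yK\cos\phi& w_2\sin\phi& q_\phi\end{pmatrix}.
\]
For real $x$ this is idempotent, because the row times the column equals
\[
(zK+xL)\cos^2\phi+(w_1w_2+xq)\sin^2\phi=1 .
\]
With $C=\cos\phi$ and $S=\sin\phi$, the product is
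\[
p_\phi=\begin{pmatrix}
zKC^2& yw_2CS& yq_\phi C\\
-yw_1KCS& w_1w_2S^2& w_1q_\phi S\\
-yLC& (xw_2)S& 1-zKC^2-w_1w_2S^2
\end{pmatrix}.
\]
Every entry of this matrix makes sense for the operator $D$, and by $(*)$ we
obtain an idempotent of $\cA$. We have $\bar p_\phi=\gamma p_\phi\gamma$. Also
$p_\phi-e_-\in J_1$, because $z=-y^2$ and $w_1,w_2,xw_2\in\cH_0$. So
$r_\phi=r(p_\phi)$ is a path of Cayley elements in $J_1$.

\emph{The end points.} After deleting a zero row and column,
\[
r_0=\begin{pmatrix}zK&-yL\\-yL&zK\end{pmatrix}.
\]
A scalar matrix conjugates this to $\diag(yR,y\bar R)$. Since $n$ is even,
$\tr c_n(r_0)=2c_n(yR)=-2y^{n+2}H_n$, and so $\Lambda(c_n(r_0))=H_n$.

Similarly $r_{\pi/2}=0\oplus r(p(D))$, so $\tr c_n(r_{\pi/2})=2\,m!\ch_m(D)$.
Since $y^{-2m-2}=(-1)^{m+1}t_+^m/m!$, we obtain
$\Lambda(c_n(r_{\pi/2}))=(-t)^m\ch_m(D)$.

We now apply Lemma \ref{lem:homotopy} with $J=J_1$ and $\mu=\tau\Lambda$. All
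terms are trigonometric polynomials in $\phi$, so we may integrate. This gives
(\ref{eq:main}) with
\begin{equation}\label{eq:eta}
\eta_m=-\Lambda\int_0^{\pi/2}\sum_{j=0}^{n-1}(n-j)
\bigl\langle(r_\phi X)^j\,\dot r_\phi\,(Xr_\phi)^{n-j}\bigr\rangle\,d\phi .
\end{equation}
The second assertion follows from (\ref{eq:pairing}). The last one follows from
Lemma \ref{lem:K}(iii), since a primitive of a smooth function is smooth.
\end{proof}

The odd coefficients are given by the odd index, which we define by suspension.
Assume that the products are jointly continuous, as in \cite{N}, and that
$\tau$ is closed. Consider the smooth functions $\RR\to\fB$ of a variable
$\theta$ whose derivatives grow polynomially in each seminorm, and the ideal of
Schwartz functions $\RR\to\Omega$. Adjoin to both two odd elements $d\theta$ and
$\sigma$, which supercommute with these functions and with each other, and which
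satisfy $(d\theta)^2=0$ and $\sigma^2=1$. We obtain algebras
$\fB'\supset\Omega'$ with the connection $\nabla+d\theta\,\partial_\theta$. They
carry the closed supertrace
\[
\tau'(a\,d\theta\,\sigma)=\int_\RR\tau(a(\theta))\,d\theta,
\]
which is zero on the other components.

Let $D'=D+\theta\sigma$. This means that $\hat\varphi(x^2)+x\hat\psi(x^2)$ is
sent to $\hat\varphi(D^2+\theta^2)+(D+\theta\sigma)\hat\psi(D^2+\theta^2)$. The
seminorms of $e^{-t\theta^2}\varphi(t)$ and of its $\theta$-derivatives grow
polynomially in $\theta$, and they decay rapidly if $\varphi$ vanishes near $0$.
Hence $D'$ has a heat kernel in $\Omega'$.

\begin{corollary}\label{cor:odd}
For $m\ge1$,
\[
\tau(H_{2m-1}(t))=-\frac{(-t)^m}{\sqrt{\pi t}}\;\tau'(\ch_m(D')).
\]
\end{corollary}

\begin{proof}
We claim that the heat form of $D'$ has coefficients
\begin{equation}\label{eq:product}
H'_n(t)=e^{-t\theta^2}\bigl(H_n(t)-tH_{n-1}(t)\,d\theta\,\sigma\bigr).
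\end{equation}
Then $\tau'(H'_{2m})=-\sqrt{\pi t}\,\tau(H_{2m-1})$, and the theorem applies.

To prove (\ref{eq:product}), write the element adjoined to $\fB'$ as $X+X_0$.
Here $X_0$ implements $d\theta\,\partial_\theta$, has square zero, and
supercommutes with $\fB[X]$. Evaluate both sides of (\ref{eq:product}) on a test
function and at a point $\theta$. Each becomes a finite sum of terms $G(D;X)$
times monomials in $d\theta,\sigma,X_0$, where the functions $G$ do not depend
on $D$. We have to show that the two sides give the same functions.

For this we may replace $\fB[X]$ by $\prod_kC^\infty(\RR^{k+1})$, the completed
free product of $C^\infty(\RR)$ and $\CC[X]$, and take $D=x$. There $G(D;X)=G$
and $D$ belongs to the algebra. As in Proposition \ref{prop:H}(ii),
$\sum s^nH'_n$ is then the inverse of
\[
z+(x+\theta\sigma+sX+sX_0)^2=z+(x+sX)^2+(\theta^2+s\,d\theta\,\sigma).
\]
The last summand commutes with $x$ and $X$, and (\ref{eq:product}) follows.
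\end{proof}

\section{Operators with functional calculus}

Let now $(\Omega,\nabla,\tau)$ be any cycle in the sense of \cite{N}, with
$\tau$ even. No filtration is needed. We take $\fB=\Omega\oplus\CC[\omega]$,
after replacing $\Omega$ by the closure of $\Omega^2$ if necessary. Our only
assumption is a continuous graded morphism
\[
C_c^\infty(-a,a)\to\Omega,\qquad f\mapsto f(D),
\]
for some $0<a\le\infty$. The kernel theorem defines $G(D;X)$ for
$G\in C_c^\infty((-a,a)^{n+1})$.

Let $\chi$ be a smooth odd real function equal to $1$ on $[a',\infty)$ for some
$a'<a$. Then $r_\chi=\frac12(1+e^{-i\pi\chi})$ is a Cayley element of
$C_c^\infty(-a,a)$. Put
\[
I_n(D)=\tau\bigl(c_n(r_\chi(D))\bigr)
=\tilde\tau\bigl(r_\chi(D)\,(dr_\chi(D))^n\bigr).
\]
The functions $\chi$ form a convex set, so $I_n(D)$ is independent of $\chi$ by
Lemma \ref{lem:homotopy}.

These numbers are the characters of the index. Indeed,
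$\diag(r_\chi,\bar r_\chi)$ is conjugate by a scalar matrix to $r(p)$, where $p$
is the orthogonal projection onto the vector
$(\cos\frac{\pi\chi}2,\sin\frac{\pi\chi}2)$. Taking $[p(D)]-[e_-]$ as the index,
we get
\begin{equation}\label{eq:Ieven}
I_{2m}(D)=m!\,\psi^\tau_*(\Ind(D)).
\end{equation}
If the calculus extends to functions of Gaussian decay, we may deform $\chi$
linearly until $\cos\frac{\pi\chi}2=e^{-x^2/2}$. So this is the index of
\cite{N}.

For odd $n$, let $u=1-2r_\chi(D)$, so that $\bar u=u^{-1}$. The cyclic cocycle
of the cycle in degree $n$ is
$\varphi^\tau(a_0,\dots,a_n)=\tilde\tau(\bar a_0\,da_1\,d\bar a_2\cdots da_n)$
\cite[Theorem 2.6]{N}. Hence
\[
I_n(D)=2^{-n-1}\varphi^\tau(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1).
\]
Up to normalization this is the usual pairing with the odd index
$[u]\in K_1(\Omega)$.

The heat operator of $D$ need not exist in this setting. We therefore send the
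high part of the spectrum to infinity. A \emph{cut-off} is an even function
$\beta\in C_c^\infty(-a,a)$ with $0\le\beta\le1$ and $\beta=1$ near $0$. We
replace $D$ by $D/\beta(D)$, whose resolvent is given by
\[
R^\beta_\zeta(x)=\frac{\beta(x)}{\zeta\beta(x)-x}\in C_c^\infty(-a,a),
\qquad\zeta\notin\RR .
\]
Following Proposition \ref{prop:H}(iii), we define its heat form by
$H_n^\beta(t)=G^\beta_{n,t}(D;X)$, where
\begin{equation}\label{eq:G}
G^\beta_{n,t}(x_0,\dots,x_n)=\frac1{2\pi i}\int_{\mathcal C}e^{-t\zeta^2}
\prod_{j=0}^nR^\beta_\zeta(x_j)\,d\zeta .
\end{equation}
Here $\mathcal C$ is the positively oriented boundary of the strip
$|\operatorname{Im}\zeta|\le1$. The function (\ref{eq:G}) vanishes if some
$\beta(x_j)=0$, and otherwise it is $f_t^{[n]}$ evaluated at the points
$x_j/\beta(x_j)$. In particular it equals $f_t^{[n]}$ where all $\beta(x_j)=1$.

\begin{theorem}\label{thm:cut}
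For every cut-off $\beta$, every $t>0$ and every $n\ge0$ we have
$H^\beta_n(t)\in\Omega$ and
\[
\tau(H_n^\beta(t))=\frac{(-i\sqrt t\,)^n}{\Gamma(1+n/2)}\,I_n(D).
\]
\end{theorem}

\begin{proof}
The resolvent now lies in $\Omega$, and we can argue as Quillen \cite{Q2} does
over a manifold. The elements $r_\zeta=\zeta R^\beta_\zeta(D)$ are Cayley
elements, and $r_{-\zeta}=\bar r_\zeta$. Let $\mathcal C_+$ be the upper line of
$\mathcal C$. Grouping $\zeta$ with $-\zeta$ in (\ref{eq:G}) gives
\[
H_n^\beta(t)=\frac1{\pi i}\int_{\mathcal C_+}e^{-t\zeta^2}\zeta^{-n-1}
c_n(r_\zeta)\,d\zeta\ \in\Omega .
\]
By Lemma \ref{lem:homotopy}, $\tau(c_n(r_\zeta))$ is constant on the upper half
plane. At $\zeta=i$ we have $r_\zeta=r_\chi(D)$ with
$\chi=\frac2\pi\arg(\beta+ix)$. So the constant is $I_n(D)$. Finally, the
substitution $\zeta=i\lambda^{1/2}$ and Hankel's formula give
\[
\frac1{\pi i}\int_{\mathcal C_+}e^{-t\zeta^2}\zeta^{-n-1}d\zeta
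=\frac{(-i)^n}{2\pi i}\int e^{t\lambda}\lambda^{-1-n/2}d\lambda
=\frac{(-i\sqrt t\,)^n}{\Gamma(1+n/2)} .\qedhere
\]
\end{proof}

To recover Nistor's theorem we recall his setting. Let $\cD_\epsilon$ be the
Fr\'echet space of smooth functions with all derivatives in
$L^2(e^{\epsilon x^2}dx)$, and let $\Sigma^{(k)}$ be the space of symbols of
order $k$. The operator is a morphism $\bigcup_\epsilon\cD_\epsilon\to\Omega$.
The space $\mathcal F^{(n)}\subset C^\infty(\RR^{n+1})$ is the sum of the
completed tensor products of $n+1$ factors, one of which is some $\cD_\epsilon$
while the others are symbol spaces. We identify $a_0\otimes\dots\otimes a_n$
with the universal form $a_0\,da_1\cdots da_n$.

Finite summability \cite[Definition 4.3]{N} implies that
$\tilde\tau(a_0(D)\,da_1(D)\cdots da_n(D))$ extends to a functional $\xi_n$ on
$\mathcal F^{(n)}$ that is continuous on each of these tensor products. This is
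all we shall use. The trace of the heat form is defined in \cite{N} as
$\sum s^n\xi_n(\omega_n(t))$, where $\omega_{-1}=0$, $\omega_0(t)=f_t$ and, by
\cite[Lemma 4.6]{N},
\begin{equation}\label{eq:rec}
\omega_{n}(t)=-\int_0^te^{-ux^2}\bigl(dx\,\omega_{n-1}(t-u)
+de\,de\,\omega_{n-2}(t-u)\bigr)du .
\end{equation}
Here $e$ is the constant function $1$, which is an idempotent but not the unit
of the universal differential algebra.

\begin{corollary}\label{cor:nistor}
For a finite summable cycle,
\[
\tau\bigl(e^{-t(D+s\nabla)^2}\bigr)=
\sum_{n\ge0}\frac{(-is\sqrt t\,)^n}{\Gamma(1+n/2)}\,I_n(D).
\]
\end{corollary}

\begin{proof}
We first show that $\omega_n(t)=f_t^{[n]}$. For functions $a,b$ we have
$a\,dx\,b=a\,d(xb)+ax\,db$ and $a\,de\,de\,b=a\,de\,db$. So (\ref{eq:rec}) says
that $\omega_n(0)=0$ for $n>0$ and that
\[
-\partial_t\omega_n=x_0^2\,\omega_n(x_0,\dots,x_n)
+(x_0+x_1)\,\omega_{n-1}(x_1,\dots,x_n)+\omega_{n-2}(x_2,\dots,x_n).
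\]
The functions $f_t^{[n]}$ satisfy the same equations, by the Leibniz rule for
the divided differences of $x^2f_t$.

Fix a cut-off $\beta$ and put $\beta_l(x)=\beta(x/l)$ for $l\ge1$. By Lemma
\ref{lem:connes}, $\tau(H_n^{\beta_l}(t))=\xi_n(G^{\beta_l}_{n,t})$. In view of
Theorem \ref{thm:cut}, it remains to show that this tends to $\xi_n(f_t^{[n]})$
as $l\to\infty$.

For $\zeta\in\mathcal C$ we have $|\zeta\beta_l-x|\ge\beta_l$, and hence
\[
(2+|\zeta|)\,|\zeta\beta_l(x)-x|\ge\beta_l(x)+|x|\ge c(1+|x|)
\]
with $c>0$ independent of $l$. The $\beta_l$ are bounded in $\Sigma^{(0)}$. So
each seminorm of $R^{\beta_l}_\zeta$ in $\Sigma^{(-1)}$ is bounded by a
polynomial in $|\zeta|$, uniformly in $l$. Moreover
$R^{\beta_l}_\zeta=(\zeta-x)^{-1}$ on intervals that exhaust $\RR$, so
$R^{\beta_l}_\zeta\to(\zeta-x)^{-1}$ in $\Sigma^{(0)}$. By (\ref{eq:G}) and
dominated convergence,
\begin{equation}\label{eq:conv}
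G^{\beta_l}_{j,u}\to f_u^{[j]}\quad\text{in }
(\Sigma^{(0)})^{\widehat\otimes(j+1)}\qquad(j\ge0,\ u>0).
\end{equation}

Write $k_{l,u}=G^{\beta_l}_{0,u}$, so that $0\le k_{l,u}\le f_u$. Differentiate
$j$ times the identity $k_{l,u}=(k_{l,u/2j})^{2j}$. By (\ref{eq:conv}), the
$j$-th derivative of $k_{l,u}$ is $O(e^{-ux^2/2})$, uniformly in $l$. Hence
$k_{l,u}\to f_u$ in $\cD_\epsilon$ for $\epsilon<u$.

Now take $u=t/(n+1)$. The Leibniz rule for $f_t=(f_u)^{n+1}$ gives
\[
G^{\beta_l}_{n,t}(x_0,\dots,x_n)=\sum_{0=j_0\le\dots\le j_{n+1}=n}\ \prod_{i=0}^n
G^{\beta_l}_{j_{i+1}-j_i,\,u}(x_{j_i},\dots,x_{j_{i+1}}).
\]
The $n+1$ differences $j_{i+1}-j_i$ add up to $n$, so one of them is zero. Thus
each product contains a factor $k_{l,u}(x_j)$, and it converges in one of the
tensor products that make up $\mathcal F^{(n)}$. The limits add up to
$f_t^{[n]}$.
\end{proof}

If $\Omega$ is filtered and $\tau$ vanishes on $F_{-2m-1}\Omega$, then $I_n=0$
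for $n>2m$. By (\ref{eq:Ieven}) the leading term is
$(-s^2t)^m\psi^\tau_*(\Ind(D))$. This is \cite[Theorem 4.12]{N}. The factor
printed there as $(st)^{2m}$ should be read as $(-s^2t)^m$, as one sees by
taking $D=0$.

The odd terms need not vanish. Take $D=\theta\sigma$ on the line, with the trace
$\tau'$ of Section 4. Then $I_1=\int\bar r_\chi^{\,2}\,dr_\chi=-\pi i/2$, and the
corollary gives $-s\sqrt{\pi t}$. This agrees with the value of $\tau'$ on
$e^{-t\theta^2}(1-st\,d\theta\,\sigma)$.

\section{Two examples}

Let $\mathcal N$ be a von Neumann algebra with a faithful normal semifinite
trace $\Tr$, graded by a self-adjoint unitary of $\mathcal N$. Let $\Str$ be the
corresponding supertrace on $\mathcal L=\mathcal N\cap L^1(\mathcal N)$. For a
compact manifold $Y$, let $\fB$ and $\Omega$ be the smooth forms on $Y$ with
values in $\mathcal N$ and $\mathcal L$. Let $\nabla=d+[A,\cdot\,]$, where $A$
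is a one-form with values in the even part of $\mathcal N$.

\begin{corollary}
Let $D_b$, $b\in Y$, be odd self-adjoint operators affiliated with
$\mathcal N$. Assume that $b\mapsto(D_b+i)^{-1}$ is smooth in norm and that
$\sup_b\Tr e^{-tD_b^2}<\infty$ for all $t>0$. Then $D$ has a heat kernel in
$\Omega$, and for every $t>0$ we have the equality of forms on $Y$
\[
\Str e^{-t(D+s\nabla)^2}
=\sum_m(-s^2t)^m\Str\ch_m(D)+d\sum_ms^{2m}\Str\eta_m(t).
\]
\end{corollary}

\begin{proof}
The Cayley transform $U$ of $D$ is a smooth family of unitaries, and each
derivative of $U^k$ grows polynomially in $k$. Fourier series therefore give a
continuous functional calculus $C^\infty(\RR\cup\{\infty\})\to\fB$. The algebra
$\cH$ embeds continuously in $C^\infty(\RR\cup\{\infty\})$, because
$\hat\varphi(\xi^{-2})=\xi^2\int_0^\infty\varphi(\xi^2u)e^{-u}du$.

Since $e^{-\epsilon D^2}=(e^{-\epsilon D^2/N})^N$ for every $N$, all derivatives
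of $b\mapsto e^{-\epsilon D_b^2}$ are bounded in $\mathcal L$. The closed balls
of $\mathcal L$ are closed in $\mathcal N$, so Taylor's formula shows that this
map is smooth into $\mathcal L$. Factoring out $e^{-\epsilon D^2}$, we see that
$K$ and $L$ are smooth $\Omega$-valued functions for $t>0$.

Now apply Theorem \ref{thm:main} to the functionals that evaluate $\Str$ on a
$2m$-vector at a point of $Y$. For odd $n$ the coefficients of the $n$-form
$H_n$ are odd operators, so $\Str H_n=0$.
\end{proof}

Here $D$ need have no spectral gap, and no power of its resolvent need be of
trace class. The domains of the $D_b$ may vary, as they do for families of
boundary conditions, so that $\nabla D$ need not exist.

The second example shows that the index formula does not follow from the
convergence of its two sides.

\begin{proposition}
Let $F:(0,\infty)\to\CC$ be continuous. On $Y=\RR\times\RR/\ZZ$ there are a
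graded Hilbert bundle, a connection $\nabla$ and an odd self-adjoint family $D$
with the following properties.

(i) $D^2\ge1$, $\sup_Y\Tr e^{-tD^2}<\infty$ for $t>0$, and $f(D)$ is smooth,
compactly supported and of finite rank for every $f\in C_c^\infty(\RR)$.

(ii) For every $t>0$ the degree two part of $\Str e^{-t(D+s\nabla)^2}$ is
absolutely integrable, and its integral is $s^2F(t)$.
\end{proposition}

By (i), Theorem \ref{thm:cut} applies to the cycle of compactly supported forms
with $\tau=\int_Y\Str$, and all $I_n(D)$ vanish.

\begin{proof}
By the Weierstrass theorem there are polynomials $P_k(u)=\sum_{j>k}c_{kj}u^j$,
$k\ge1$, with $|P_k(e^{-t})+F(t)/t|\le2^{-k}$ on $[1/k,k]$. Let $(\rho,\theta)$
be the coordinates on $Y$. Choose a smooth function $\kappa$ supported in
$[-1,1]$ with $\sum_{k\in\ZZ}\kappa(\rho-k)=1$. For $j\ge1$ put
\[
a_j(\rho)=\sum_{1\le k<j}c_{kj}\,\kappa(\rho-k).
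\]
Then $a_j$ is supported in $[0,j]$, and locally only finitely many $a_j$ are
nonzero. Choose smooth positive functions $\lambda_j(\rho)$ with
$\lambda_j^2=j$ for $|\rho|\le j$ and $\lambda_j^2\ge\max(j,|\rho|-1)$
everywhere. On the trivial bundle with fibre $\bigoplus_j\CC^{1|1}$ let
\[
D=\bigoplus_j\begin{pmatrix}0&\lambda_j\\ \lambda_j&0\end{pmatrix},\qquad
\nabla=d+\bigoplus_j\begin{pmatrix}a_j\,d\theta&0\\0&0\end{pmatrix}.
\]
Property (i) is clear. In each block $D^2$ is scalar, and expanding the
exponential shows that the block contributes the two-form
\[
s^2e^{-t\lambda_j^2}\bigl(-t\,da_j+2t^2a_j\lambda_j\,d\lambda_j\bigr)d\theta
=-ts^2\,d\bigl(a_je^{-t\lambda_j^2}\bigr)\,d\theta .
\]
The sum over $j$ is $-ts^2\,\partial_\rho B\,d\rho\,d\theta$, where
\[
B(\rho,t)=\sum_ja_j(\rho)e^{-tj}=\sum_{k\ge1}\kappa(\rho-k)P_k(e^{-t}).
\]
On $[k,k+1]$ we have
$\partial_\rho B=\kappa'(\rho-k)\,(P_k-P_{k+1})(e^{-t})$, which is $O(2^{-k})$
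for fixed $t$. Finally, $B=0$ for $\rho\le0$ and $B\to-F(t)/t$ as
$\rho\to\infty$. This proves (ii).
\end{proof}

\end{document}
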